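\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}

\title[Lagrange structures and Noether charges]
{Lagrange structures of mechanical systems and their Noether charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Kaparulin,
Lyakhovich and Sharapov that identifies the integrable Lagrange
structures of an involutive system of ordinary differential equations
with its weak Poisson structures. The leading term of the classical
BRST charge is read as an odd action. A Lagrange structure is then a
symmetry of this action, and the associated bivector is its Noether
charge. A single argument computes the required cohomology of both the
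Koszul--Tate and the classical BRST differential.
\end{abstract}

\maketitle

\section{Introduction}

The BRST formalism has a Lagrangian and a Hamiltonian version, and
traditionally both start from a variational principle \cite{HT}. Each
has a counterpart for equations of motion that admit no action. The
path integral is then built from a \emph{Lagrange structure}
\cite{KazLS}, and the deformation quantization from a \emph{weak
Poisson structure} \cite{LS0}, \cite{CaFe}. The former is a cohomology
class of local functionals of trajectories, while the latter is a
bivector field on a finite-dimensional space.

Kaparulin, Lyakhovich and Sharapov \cite{KLS} proved that in mechanics
the two notions are equivalent. They work with the involutive normal
form, to which every regular system of ordinary differential equations
(ODEs) can locally be reduced \cite{LS}, and identify a part of the
local BRST cohomology with a Lie algebra of polyvector fields. This
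part contains the conservation laws, the rigid symmetries and the
Lagrange structures. Their computation uses direct limits of complexes
on finite jet spaces, the mapping cone of the time derivative and the
associated exact triangles. The passage from the Koszul--Tate
differential to the BRST differential, the vanishing of higher
obstructions and the classification of BRST charges are imported from
\cite{KLS2}, which treats general field theories by means of spectral
sequences.

Several related results are known. Systems without constraints and
gauge symmetries were considered in \cite{KLS1}. For Hamiltonian gauge
systems, Barnich and Henneaux \cite{BH} related the antibracket in
local cohomology to the Poisson bracket by passing to the BFV
formulation. Barnich and Grigoriev \cite{BG} reduced the cohomology of
functional multivectors to the target space when the BRST differential
is given in the AKSZ form. Sharapov \cite{Sh1}, \cite{Sh2} constructed
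weak Poisson brackets from Lagrange structures in field theory. For the
full equivalence, we know of no proof other than that of \cite{KLS}.

In this paper the whole theorem is derived from three short lemmas.
The leading term of the classical BRST charge is the first-order action
of a constrained Hamiltonian system on the odd cotangent bundle of the
phase space. The integrals of motion of that system are polyvector
fields, their bracket is the Schouten bracket, and the desired
isomorphism is Noether's correspondence for this action. Since the
BRST invariance of such an integral follows from its conservation, the
longitudinal differential never has to be computed, and one argument
serves both the Koszul--Tate and the BRST differential. No mapping cone,
spectral sequence or auxiliary BFV complex appears, and no
cohomological result of \cite{KLS} or \cite{KLS2} is used.

Most of the individual devices are not new. The view of multivectors as
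conservation laws of an odd cotangent system comes from the geometry of
PDEs \cite{KKVV}, \cite{KV}. The cohomological form of Noether's
correspondence and its relation to the Dickey bracket can be found in
\cite{BBH}, \cite{BH}. The change of variables (\ref{change}) and the
cycles (\ref{cycle}) are those of \cite{KLS}. The inductions on the
resolution and momentum degrees are standard homological perturbation
theory \cite{HT}. Our contribution is the shorter route through these
devices, together with an argument showing that the expansions in
resolution degree are finite.

The plan is as follows. Sections 2 and 3 give the definitions and end
with the statement of the theorem. Section 4 computes the cohomology
and its Lie bracket. Section 5 deduces the correspondence between
total BRST charges, Lagrange structures and weak Poisson structures.

\section{Involutive systems and polyvector fields}

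Consider the equations
\begin{equation}\label{ODE}
\dot x^i+V^i(x)+\lambda^\alpha R^i_\alpha(x)=0,\qquad T_\mu(x)=0,
\end{equation}
for $x\in\R^n$ and $\lambda\in\R^m$, with smooth $V$, $R_\alpha$,
$T_\mu$. We assume that the surface $\Sigma=\{T_\mu=0\}$ is nonempty,
and that at each of its points the covectors $dT_\mu$ are linearly
independent and so are the vectors $R_\alpha$.

The algebra $\Lambda$ of polyvector fields on $\R^n$ will be regarded
as the algebra of functions of $z=(x^i,\bar\eta_i)$, with $\bar\eta_i$
odd. In terms of right and left derivatives the Schouten bracket is
$$
[f,f']=\frac{\partial_r f}{\partial\bar\eta_i}
\frac{\partial f'}{\partial x^i}
-\frac{\partial f}{\partial x^i}
\frac{\partial_l f'}{\partial\bar\eta_i}\,.
$$
Put $V=V^i\bar\eta_i$ and $G_I=(R^i_\alpha\bar\eta_i,\,T_\mu)$, and let
$J\subset\Lambda$ be the ideal generated by the $G_I$. The system
(\ref{ODE}) is \emph{involutive} if
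$$
[G_I,G_{I'}]\in J,\qquad [V,G_I]\in J,
$$
which we assume from now on. Define
$$
\Lambda^J=\{f\in\Lambda \;|\; [V,f]\in J,\ [G_I,f]\in J
\text{ for all } I\},\qquad \Lambda_J=\Lambda^J/J .
$$
By the Leibniz and Jacobi identities, $\Lambda^J$ is a graded Lie
algebra and $J$ is an ideal in it. As $\Sigma\neq\emptyset$, the
constants form a central subspace $\R\subset\Lambda_J$.

A \emph{weak Poisson structure} for (\ref{ODE}) is a bivector
$P\in\Lambda^J$ with $[P,P]\in J$, considered modulo $J$. The quadruple
$(V,R,T,P)$ is then what is called a weak Hamiltonian structure in
\cite{KLS}.

\section{The BRST complex of an involutive system}

We use the variables of \cite{KLS}, regrouped as in the table below.
Each carries a ghost number $\gh$, a momentum degree $\Deg$ and a
resolution degree $\deg$. The parity $\epsilon$ equals $\gh$ modulo 2.
$$
\begin{array}{l|c|c|c}
 &\gh&\Deg&\deg\\ \hline
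z=(x^i,\ \bar\eta_i)&0,\ 1&0,\ 1&0\\
u^I=(\lambda^\alpha,\ \bar\eta^\mu)&0,\ 1&0,\ 1&0\\
C^I=(c^\alpha,\ \bar\xi^\mu)&1,\ 2&0,\ 1&0\\
z^*=(\eta^i,\ \bar x_i)&-1,\ 0&0,\ 1&1\\
u^*_I=(\bar\lambda_\alpha,\ \eta_\mu)&0,\ -1&1,\ 0&1\\
C^*_I=(\bar c_\alpha,\ \xi_\mu)&-1,\ -2&1,\ 0&2
\end{array}
$$
The starred variables and their time derivatives will be called
\emph{antifields}. A \emph{local function} depends on finitely many
time derivatives of all these variables, smoothly for $x$ and $\lambda$
and polynomially for the rest. Let $F$ be the algebra of local functions
and $D$ the total time derivative. A \emph{local functional} is a class
$\int a\in F/DF$. If $\#C$ counts the factors $D^kC^I$ in a monomial,
then the table gives
\begin{equation}\label{gr}
\gh-\Deg=\#C-\deg .
\end{equation}

Every barred variable $\bar\varphi$ is the momentum conjugate to the
unbarred variable $\varphi$. A local functional $A$ defines a
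derivation $X_A$ of $F$ that commutes with $D$ and is given by the right
variational derivatives
\begin{equation}\label{X}
X_A\varphi=\frac{\delta_r A}{\delta\bar\varphi}\,,\qquad
X_A\bar\varphi=-(-1)^{\epsilon(\varphi)}\frac{\delta_r A}{\delta\varphi}\,.
\end{equation}
The Poisson bracket $\{A,\int b\}=\int X_Ab$ is a graded Lie bracket,
and $[X_A,X_B]=X_{\{A,B\}}$; see \cite{HT}, \cite{BH}. These are the
only facts from the literature that enter the proof. Note that the
conjugate pairs $(z,z^*)$ and $(u,u^*)$ lower the resolution degree of
a bracket by one, and the pairs $(C,C^*)$ by two.

Introduce the odd action
$$
S=\int(\bar\eta_i\dot x^i+\cV),\qquad \cV=V+u^IG_I .
$$
A \emph{classical BRST charge} is a local functional $\Omega_1$ with
$\gh\Omega_1=\Deg\Omega_1=1$ and $\{\Omega_1,\Omega_1\}=0$, of the form
$$
\Omega_1=S+\int\big(c^\alpha(\dot{\bar\lambda}_\alpha+M_\alpha)
-\bar\xi^\mu(\dot\eta_\mu+M_\mu)\big)+\cdots .
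$$
The omitted terms are at least quadratic in the $C$'s. The functions
$M_I$ are written out in \cite[Sec.~3]{KLS}. All we need to know is that
they depend only on the undifferentiated $z,u,z^*,u^*$ and are linear in
the antifields. We fix an arbitrary such $\Omega_1$.

The \emph{classical BRST differential} is $s_0=X_{\Omega_1}$. By
(\ref{gr}) the omitted terms of $\Omega_1$ have $\deg\geq2$. Hence
$s_0$ is the sum of terms that do not lower $\deg$ and of the
\emph{Koszul--Tate differential} $\delta$, which annihilates $z,u,C$ and
acts on the antifields by
\begin{equation}\label{KT}
\delta z^*=\dot z+[\cV,z],\qquad \delta u^*_I=\pm G_I,\qquad
\delta C^*_I=\pm(\dot u^*_I+M_I).
\end{equation}
Here $[\cV,\cdot\,]=[V,\cdot\,]+u^I[G_I,\cdot\,]$ differentiates only
$z$. From $s_0^2=0$ we get $\delta^2=0$. On functions that do not
involve $C^*$ we have $\delta=X_S$.

Let $H^{(r)}_p(\delta|D)$ and $H^g_p(s_0|D)$ be the cohomology of
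$\delta$ and $s_0$ in $F/DF$, where $r=\deg$, $g=\gh$, $p=\Deg$, and put
$H^{(r)}(\delta|D)=\bigoplus_pH^{(r)}_p(\delta|D)$. A \emph{Lagrange
structure} is an element of $H^{(1)}_2(\delta|D)$. A \emph{total BRST
charge} is a formal series of local functionals
$$
\Omega=\Omega_1+\Omega_2+\cdots,\qquad \gh\Omega_p=1,\quad
\Deg\Omega_p=p,\quad \{\Omega,\Omega\}=0 .
$$
The part of $\Omega_2$ with $\deg=1$ represents a Lagrange structure,
and the Lagrange structures that arise in this way are called
\emph{integrable}. Two total charges are \emph{equivalent} if they are
related by $e^{X_W}$, where $W$ is a series with $\gh W=0$ and
$\Deg W\geq2$.

Polyvector fields give cycles of $\delta$ as follows. Let
$$
\tau=\eta^i\frac{\partial}{\partial x^i}
+\bar x_i\frac{\partial_l}{\partial\bar\eta_i}\,.
$$
By (\ref{KT}), $\delta\tau f=Df+[\cV,f]$ for $f\in\Lambda$. If
$f\in\Lambda^J$, then $[\cV,f]$ is a combination of the $G_I$ with
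coefficients depending on $z$ and $u$. It therefore equals $-\delta h_f$
for some function $h_f(z,u,u^*)$ linear in $u^*$, and
\begin{equation}\label{cycle}
\delta(\tau f+h_f)=Df .
\end{equation}

We can now state the result of \cite{KLS}, including the parts that are
quoted there from \cite{KLS2}.

\begin{theorem}
For every involutive system and every classical BRST charge the
following statements hold.
\begin{enumerate}
\item[(i)] $H^{(r)}(\delta|D)=0$ for $r>1$, and $H^g_p(s_0|D)=0$ for
$g<p-1$.
\item[(ii)] There are isomorphisms of graded Lie algebras
$$
\Lambda_J/\R\ \xrightarrow{\ \nu\ }\ H^{(1)}(\delta|D)\
\xleftarrow{\ \varkappa\ }\ \bigoplus_{p\geq0}H^{p-1}_p(s_0|D).
$$
Here $\nu$ sends a $p$-vector $f$ to the class of $\tau f+h_f$, which
has momentum degree $p$, and $\varkappa$ extracts the part with
$\deg=1$.
\item[(iii)] The Lagrange structure $\nu(P)$ is integrable if and only
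if its Poisson square vanishes in $H^{(1)}_3(\delta|D)$, and this
happens if and only if $[P,P]\in J$. Weak Poisson structures,
integrable Lagrange structures and equivalence classes of total BRST
charges are in one-to-one correspondence.
\end{enumerate}
\end{theorem}

\section{The local BRST cohomology and Noether charges}

Throughout this section $d$ stands for either $\delta$ or $s_0$.

\subsection{The functions vanishing on shell}

Let $F_+\subset F$ be the ideal generated by the antifields. Since
$s_0-\delta$ preserves $F_+$, the space
$$
K=F_++\delta F_+=F_++s_0F_+
$$
is preserved by $\delta$, $s_0$ and $D$. It is also homogeneous for all
three gradings. We write $a\approx b$ if $a-b\in K$.

To describe $K$, note that by (\ref{KT})
\begin{equation}\label{change}
\delta D^kz^*=D^{k+1}z+D^k[\cV,z],\qquad
\delta D^kC^*_I=\pm(D^{k+1}u^*_I+D^kM_I).
\end{equation}
The second summands involve derivatives of order at most $k$. So we may
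take the functions (\ref{change}), $k\geq0$, as coordinates in place of
$D^{k+1}z$ and $D^{k+1}u^*_I$. Let $w$ run over $D^kz^*$, $D^kC^*_I$ and
the undifferentiated $u^*_I$. Then $K$ is the ideal generated by all the
$w$ and $\delta w$. These generators are coordinates, except for
$\delta u^*_I=\pm G_I$. The remaining coordinates are $z$ and
$v_k=D^kv$, where $v$ runs over $u^I$ and $C^I$. Thus, if $F_0$ denotes
the algebra of local functions of $z$ and the $v_k$, then
\begin{equation}\label{shell}
F/K=F_0/JF_0,\qquad K\cap\Lambda=J .
\end{equation}
In particular, $K$ contains no nonzero constants.

\begin{lemma}\label{L1}
If $da=0$ and $a\approx0$, then $a=db$ for some $b\in F_+$.
\end{lemma}

\begin{proof}
Let $d=\delta$. This operator commutes with multiplication by functions
of $x$, so a partition of unity reduces the problem to a neighborhood of
a point $x\in\R^n$. If some $T_\mu\neq0$ there, take
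$b=\eta_\mu a/T_\mu$ (no summation). Near a point of $\Sigma$, the
independence assumptions allow us to include the $G_I$ in a coordinate
system on the space of $z$'s. Then all the $w$ and $\delta w$ are
coordinates, and $\delta=\sum(\delta w)\,\partial/\partial w$. The
anticommutator of $\delta$ with
$\sigma=\sum w\,\partial/\partial(\delta w)$ generates the scaling of
$w$ and $\delta w$. Since $a$ vanishes at $w=\delta w=0$, we can take
$$
b=\int_0^1(\sigma a)(tw,t\,\delta w)\,\frac{dt}{t}\,.
$$
Neither formula for $b$ raises the order of derivatives, so the pieces
add up to a local function.

Let $d=s_0$. The part $a'$ of $a$ of lowest resolution degree satisfies
$\delta a'=0$ and $a'\approx0$, so $a'=\delta b'$. Then $a-s_0b'$ is a
cocycle in $K$ that starts in a higher resolution degree, and we repeat
the step. The process terminates by Sec.~\ref{fin}.
\end{proof}

\subsection{The integrals of motion}

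\begin{lemma}\label{L2}
We have $Dj\approx0$ if and only if $j\approx f$ for some
$f\in\Lambda^J$. If $Dj=0$, then $j$ is a constant.
\end{lemma}

\begin{proof}
By (\ref{KT}), the operator induced by $D$ on the quotient
(\ref{shell}) is
$$
D=-[\cV,\cdot\,]+\sum_{v,\,k\geq0}v_{k+1}\frac{\partial}{\partial v_k}\,.
$$
The derivatives $\partial/\partial v_k$ also act on this quotient, and
$$
\Big[\frac{\partial}{\partial v_{k+1}},D\Big]
=\frac{\partial}{\partial v_k}\,,\qquad k\geq0 .
$$
Let $j\in F_0$ and $Dj\approx0$. Then
$\partial j/\partial v_{k+1}\approx0$ implies
$\partial j/\partial v_k\approx0$. These derivatives vanish for large
$k$, so all of them belong to $JF_0$. Integrating along rays in the
$v_k$, we get $j\approx f$, where $f\in\Lambda$ is the value of $j$ at
the origin. Finally, $Df\approx-[V,f]-u^I[G_I,f]$, and this belongs to
$JF_0$ exactly when $f\in\Lambda^J$.

The same descending induction in $F$, applied to all the variables,
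proves the second statement.
\end{proof}

\subsection{The groups $H(\delta|D)$ and $H(s_0|D)$}

By the \emph{degree} of a function we shall mean $-\deg$ if $d=\delta$,
and $\gh-\Deg$ if $d=s_0$. In both cases $d$ raises the degree by one
and $\Lambda$ lies in degree zero. Functions of negative degree belong
to $F_+$, by (\ref{gr}).

Let $a$ be a cocycle modulo $D$ of degree $\ell<0$, that is,
$$
da=Dj
$$
with $j$ of degree $\ell+1$. Then $Dj\approx0$, so
$j\approx f\in\Lambda^J$ by Lemma~\ref{L2}. We call the class of $f$ in
$\Lambda_J/\R$ the \emph{Noether charge} of $a$. It is well defined,
because $a$ fixes $j$ up to a constant. It depends only on the
cohomology class of $a$, because for $a=db+De$ with $e$ of degree $\ell$
one can take $j=de\approx0$.

\begin{lemma}\label{L3}
A cocycle with zero Noether charge is trivial. Every element of
$\Lambda_J/\R$ is the Noether charge of a cocycle of degree $-1$.
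\end{lemma}

\begin{proof}
If the charge is zero, we may subtract a constant and assume that
$j\approx0$. Since $Ddj=d^2a=0$, the function $dj$ is a constant in $K$,
so $dj=0$. Lemma~\ref{L1} gives $j=de$ with $e\in F_+$. Now $a-De$ is a
$d$-cocycle in $K$, and Lemma~\ref{L1} gives $a=db+De$.

Next, let $f\in\Lambda^J$. Then $Df\approx0$, whence $D(df)\approx0$. By
Lemma~\ref{L2}, $df$ is congruent modulo $K$ to an element of $\Lambda$.
But $df$ has degree one, so $df\approx0$. Lemma~\ref{L1} gives $df=de$
with $e\in F_+$ of degree zero. Put $j=f-e$. Then $Dj$ is a $d$-cocycle
in $K$, so $Dj=da$ with $a$ of degree $-1$. The charge of $a$ is $f$.
\end{proof}

For $\ell<-1$ we have $j\in F_+$, so the charge is zero. This proves
(i). For $\ell=-1$ the Noether charge identifies each of the two
cohomology spaces in (ii) with $\Lambda_J/\R$.

By (\ref{cycle}), the cycle $\tau f+h_f$ has charge $f$. Hence $\nu$ is
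the inverse of the charge map for $\delta$. Further, let a superscript
$(r)$ denote the part with $\deg=r$. If $a$ has $\gh-\Deg=-1$, then the
equation $s_0a=Dj$ starts with $\delta a^{(1)}=Dj^{(0)}$, and
$j^{(0)}\approx j$. So $\varkappa$ preserves the charge, and is
therefore well defined and bijective.

\subsection{The Lie bracket}

Let $A=\int a$ and $B=\int b$ be $\delta$-cycles of resolution degree
one, and let $\delta b=Dj$. Neither $a$ nor $b$ involves $C^*$. Thus
$X_Ab$ has resolution degree one as well, and $\delta=X_S$ on all three
functions. In particular $\{S,A\}=0$, so $[X_S,X_A]=0$ and
\begin{equation}\label{Dickey}
\delta(X_Ab)=(-1)^{\epsilon(A)}D(X_Aj).
\end{equation}
Hence $\{A,B\}$ is a cycle with charge $(-1)^{\epsilon(A)}X_Aj$. If $B$
is a boundary, we can take $j=0$, and $\{A,B\}$ is trivial by
Lemma~\ref{L3}. So the bracket descends to $H^{(1)}(\delta|D)$.

Now take $a=\tau f+h_f$, where $f$ is a $p$-vector, and
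$b=\tau f'+h_{f'}$, $j=f'$. As $h_f$ does not involve $z^*$, formula
(\ref{X}) gives
$$
X_Ax^i=\frac{\partial_l f}{\partial\bar\eta_i}=(-1)^{p-1}[f,x^i],\qquad
X_A\bar\eta_i=(-1)^p\frac{\partial f}{\partial x^i}
=(-1)^{p-1}[f,\bar\eta_i].
$$
Since $\epsilon(A)\equiv p-1$, the right-hand side of (\ref{Dickey}) is
$D[f,f']$. Thus $\nu$ preserves brackets.

Finally, let $A$ and $B$ be $s_0$-cocycles with $\gh-\Deg=-1$. By
(\ref{gr}), $A^{(1)}$ and $B^{(1)}$ involve neither $C$ nor $C^*$. The
pairs $(C,C^*)$ therefore contribute to $\{A,B\}$ only in resolution
degrees $\geq2$, and $\{A,B\}^{(1)}=\{A^{(1)},B^{(1)}\}$. So $\varkappa$
preserves brackets too. This proves (ii).

\subsection{Finiteness of the expansions}\label{fin}

It remains to check that the iteration in Lemma~\ref{L1} stops. We may
assume that $a$ has definite $\gh$ and $\Deg$. Let $\Phi$ run over the
undifferentiated variables, and choose $N$ so that $a$ and all the
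$s_0\Phi$ involve derivatives of order at most $N$. Give $D^k\Phi$ the
weight $\max(k-N,0)$. Let $F^q$ consist of the polynomials of weight at
most $q$ in the variables of positive weight, with coefficients
depending on the other variables.

We have $DF^q\subset F^{q+1}$. Hence $s_0D^k\Phi=D^ks_0\Phi\in F^k$, and
so $s_0F^q\subset F^{q+N}$. The solution of $\delta b'=a'$ constructed
in Lemma~\ref{L1} does not raise the weight. Indeed, the triangular
substitution (\ref{change}) preserves each $F^q$, and $\sigma$ never
increases the order of a derivative. Thus the remainder after $r$ steps
belongs to $F^{rN}$.

On the other hand, every monomial of this remainder has $\deg\geq r$ and
at most $\Deg a$ factors $D^k\bar\xi^\mu$. By (\ref{gr}) it has at least
$r+\gh a-2\Deg a$ factors $D^kc^\alpha$. These are odd, hence distinct,
and there are only $m$ of them for each $k$. Their total weight is
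therefore bounded below by a quantity growing quadratically in $r$. So
the remainder vanishes for large $r$.

\medskip\noindent\textit{Remark.} Homological perturbation theory often
admits formal series in the resolution degree with local coefficients.
With that convention the theorem and its proof stay the same, and this
subsection can be skipped.

\section{Total BRST charges and weak Poisson structures}

We now prove (iii). The part of the equation $\{\Omega,\Omega\}=0$ of
momentum degree $p\geq2$ reads
\begin{equation}\label{ME}
2s_0\Omega_p=-Y_p,\qquad
Y_p=\sum_{i=2}^{p-1}\{\Omega_i,\Omega_{p+1-i}\}.
\end{equation}
Suppose that $\widetilde\Omega=\Omega_1+\cdots+\Omega_{p-1}$ satisfies
these equations in degrees below $p$. Then the lowest term of the Jacobi
identity $\{\widetilde\Omega,\{\widetilde\Omega,\widetilde\Omega\}\}=0$
is $s_0Y_p=0$. So (\ref{ME}) can be solved exactly when the class of
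$Y_p$ in $H^2_p(s_0|D)$ vanishes. These classes are the Massey powers of
\cite{KLS}, \cite{KLS2}.

For $p=2$ the equation says that $\Omega_2$ is a cocycle. By (ii), its
class is $\varkappa^{-1}\nu(P)$ for a unique bivector $P\in\Lambda_J$,
and every such $P$ occurs. For $p=3$ we have
$Y_3=\{\Omega_2,\Omega_2\}$, whose class is
$\varkappa^{-1}\{\nu(P),\nu(P)\}=\varkappa^{-1}\nu([P,P])$. It vanishes
if and only if $[P,P]\in J$. For $p\geq4$ the group $H^2_p(s_0|D)$ is
zero by (i). This proves the integrability criterion.

An equivalence changes $\Omega_2$ by a coboundary, so it preserves the
Lagrange structure. Conversely, let $\Omega$ and $\Omega'$ have the same
Lagrange structure and agree in momentum degrees below $p$, where
$p\geq2$. By (\ref{ME}), $\Omega'_p-\Omega_p$ is a cocycle. Its class in
$H^1_p(s_0|D)$ is zero, by the injectivity of $\varkappa$ if $p=2$ and
by (i) if $p\geq3$. Write $\Omega'_p-\Omega_p=s_0W_p$. Then
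$e^{X_{W_p}}\Omega'$ agrees with $\Omega$ through degree $p$. Since
$X_{W_p}$ raises the momentum degree by $p-1$, the product of these
transformations over $p=2,3,\ldots$ converges as a formal series. By the
Campbell--Hausdorff formula it has the form $e^{X_W}$. Thus $\Omega$ and
$\Omega'$ are equivalent, and the theorem is proved.

\section{Conclusion}

We have shown that the weak Poisson bivector of a Lagrange structure is
its Noether charge for the odd action $S$. This also gives a practical
rule for finding the bivector. Given any representative $L$, with
derivatives of any order, one solves $\delta L=Dj$ and restricts $j$ to
the equations of motion of $S$. By Lemma~\ref{L2} the result depends only
on $x$ and $\bar\eta$, and it is the bivector $P$ modulo $J$. In momentum
degrees 0 and 1 the same rule gives the conservation laws and the rigid
symmetries. The description of the groups with $\gh\geq\Deg$ and the
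superfield formula for the total charge, also given in \cite{KLS}, are
separate results. They are not needed for the correspondence, and we have
not revisited them.

\end{document}
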